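\documentclass[12pt]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\Lhp}{(\!(}
\newcommand{\Rhp}{)\!)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lm}{lm}

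\title{On an explicit omega-map for the transseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Berarducci and Freni that the transseries, as an ordered additive group, are isomorphic to their own value group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a real closed field and let $\M\subseteq K^{>0}$ be a multiplicative copy of the value group of its natural valuation. An \emph{omega-map} on $K$ is an isomorphism of ordered groups $(K,+,<)\to(\M,\cdot,<)$, the model being Conway's map $a\mapsto\omega^a$ on the surreal numbers \cite{Conway}. Berarducci, Kuhlmann, Mantova and Matusinski \cite{BKMM} introduced this notion and tied it to exponentiation. A non-archimedean Hahn field $\R\Lhp\M\Rhp$ carries no exponential \cite{KKS}, whereas suitable $\kappa$-bounded Hahn fields do \cite{KS}. By \cite{BKMM}, one of the latter fields has an omega-map exactly when $\M$ and $\M^{>1}$ are isomorphic as ordered sets.

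This criterion does not apply to the field $\T$ of LE-transseries \cite{DMM}, where a different restriction is placed on supports. Berarducci and Freni \cite{BF} proved that $\T$ has an omega-map nonetheless. They split the space $\T^\uparrow$ of purely infinite transseries according to levels, and identify each summand with a field by gluing recursively defined isomorphisms. This presents $\T^\uparrow$ as a space of Laurent polynomials, which they show to be order isomorphic to its positive cone. Bornologies are used along the way to control supports.

Here we prove their theorem (Theorem~\ref{thm:main}) by writing down an omega-map in closed form. The proof needs no levels, recursively defined maps, Laurent polynomials or bornologies. It uses only the basic properties of $\T$ listed in Fact~\ref{fact:T}. In the last section we show that the same map also works for many subfields of $\T$, including the grid-based transseries.

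\medskip

The idea is as follows. Since $\exp$ maps $\T^\uparrow$ onto the group $\M$ of transmonomials, we need an isomorphism $\T\to\T^\uparrow$. The iterated exponentials and logarithms $\x_n$ ($n\in\Z$) of the variable cut $\M^{>1}$ into intervals $[\x_n,\x_{n+1})$, and the substitution $\x\mapsto e^{\x}$ carries each of these onto the next. Those with $n\geq0$ become arbitrarily long. We can therefore tile the whole of $\M$ with multiplicative translates of them, laid end to end in both directions starting from $1$. Now match the $n$-th tile of $\M$ with the $n$-th interval of $\M^{>1}$. The support of a transseries meets only finitely many pieces, and on each piece we apply only operations that preserve $\T$. So no question of summability arises.

The reduction to an isomorphism $\T\to\T^\uparrow$ is taken from \cite{BKMM,BF}. Matching two ordered sets along $\Z$-indexed partitions into convex pieces is a familiar device for homogeneous chains, and it is applied to Laurent polynomials in \cite[Prop.~8.3]{BF}. The substitution $\x\mapsto e^\x$ also occurs in \cite[Prop.~8.2]{BF}, where it identifies different levels. Our contribution is to tile $\M$ itself, in such a way that this substitution and multiplication by monomials do all the work.

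\section{Hahn fields}

Let $\M$ be an ordered abelian group, written multiplicatively. The Hahn field $\R\Lhp\M\Rhp$ consists of the formal series $f=\sum_{\m\in\M}f_\m\m$ with real coefficients whose support $\supp(f)=\{\m:f_\m\neq0\}$ is reverse well ordered. For $S\subseteq\M$ we write $\R\Lhp S\Rhp$ for the space of series with support in $S$. The \emph{restriction} of $f$ to $S$ is $\sum_{\m\in S}f_\m\m$.

A non-zero series $f$ has a leading monomial $\lm(f)=\max\supp(f)$, and $f>0$ when the coefficient of $\lm(f)$ is positive. Hence, for $\fa,\fb\in\M$ and $f>0$,
\begin{equation}\label{eq:lm}
\fa<\lm(f)<\fb\quad\Longrightarrow\quad\fa<f<\fb.
\end{equation}
On a subfield $K\supseteq\R$ the map $\lm$ is the natural valuation. The value group is $\lm(K^\times)$ with the opposite order, which inversion identifies with $(\lm(K^\times),\cdot,<)$.

\begin{defn}
An ordered vector space $V$ is the \emph{lexicographic sum} of subspaces $V_n$ ($n\in\Z$) if $V=\bigoplus_nV_n$ and each non-zero element has the sign of its non-zero component of largest index.
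\end{defn}

If $V=\bigoplus_nV_n$ and $W=\bigoplus_nW_n$ are lexicographic sums, then the direct sum of isomorphisms of ordered vector spaces $V_n\to W_n$ is an isomorphism of ordered vector spaces $V\to W$.

\section{Transseries}

From now on $\M$ is the group of LE-transmonomials in the variable $\x$. The field $\T$ is an ordered subfield of $\R\Lhp\M\Rhp$ containing $\R$ and $\M$, with an isomorphism $\exp:(\T,+,<)\to(\T^{>0},\cdot,<)$ whose inverse is $\log$. We put $\T^\uparrow=\T\cap\R\Lhp\M^{>1}\Rhp$, and we define $\x_n$ for $n\in\Z$ by $\x_0=\x$ and $\x_{n+1}=\exp(\x_n)$. The following properties belong to the construction of $\T$; see \cite{DMM} or \cite[Appendix~A]{ADH}.

\begin{fact}\label{fact:T}\leavevmode
\begin{enumerate}
\item We have $\exp(\T^\uparrow)=\M$, and $(\x_n)_{n\in\Z}$ is a strictly increasing sequence in $\M^{>1}$.
\item The field $\T$ is the directed union of the Hahn fields $\R\Lhp\fN_{m,k}\Rhp$, for $m\in\N$ and $k\in\Z$, where the subgroups $\fN_{m,k}$ of $\M$ are given by
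\[
\fN_{0,k}=\exp(\R\x_{k-1}),\qquad
\fN_{m+1,k}=\exp\big(\R\x_{k-1}+\R\Lhp\fN_{m,k}^{>1}\Rhp\big).
\]
\item There is an automorphism $\sigma$ of the ordered field $\T$, the \emph{upward shift} $f(\x)\mapsto f(e^\x)$, such that $\sigma(\M)=\M$, $\sigma(\x_n)=\x_{n+1}$, $\sigma(\fN_{m,k})=\fN_{m,k+1}$ and
\[
\sigma\Big(\sum f_\m\m\Big)=\sum f_\m\,\sigma(\m).
\]
\end{enumerate}
\end{fact}

In (2), $\fN_{m,k}$ is the group of monomials of exponential height at most $m$ in the variable $\x_k$. Note that by (2) every restriction of a transseries is a transseries.

\begin{lemma}\label{lem:bounds}
If $\m\in\fN_{m,k}$ and $\m>1$, then $\x_{k-1}<\m<\x_{k+m+1}$.
\end{lemma}

\begin{proof}
We use induction on $m$. Write $\m=\exp(\gamma)$, so that $\gamma>0$. Either $\lm(\gamma)=\x_{k-1}$, or $m>0$ and $\lm(\gamma)\in\fN_{m-1,k}^{>1}$. In both cases $\x_{k-2}<\lm(\gamma)<\x_{k+m}$, in the second by the inductive hypothesis. By \eqref{eq:lm} we get $\x_{k-2}<\gamma<\x_{k+m}$. Now apply $\exp$.
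\end{proof}

\section{Two decompositions}

\begin{defn}
For $\fa<\fb$ in $\M$, let $[\fa,\fb)=\{\m\in\M:\fa\leq\m<\fb\}$, and let $\T[\fa,\fb)$ be the space of transseries with support in $[\fa,\fb)$. Define monomials
\[
\y_n=\x_n/\x_0\quad(n\geq0),\qquad\quad \y_n=\x_1/\x_{1-n}\quad(n\leq0).
\]
\end{defn}

Both formulas give $\y_0=1$, and for all $n\in\Z$ we have
\begin{equation}\label{eq:ratio}
\y_{n+1}/\y_n=\x_{|n|+1}/\x_{|n|}.
\end{equation}
In particular $(\y_n)_{n\in\Z}$ is strictly increasing.

\begin{lemma}\label{lem:sums}
We have lexicographic sums
\[
\T=\bigoplus_{n\in\Z}\T[\y_n,\y_{n+1}),\qquad\quad
\T^\uparrow=\bigoplus_{n\in\Z}\T[\x_n,\x_{n+1}).
\]
\end{lemma}

\begin{proof}
Fix $m,k$ and let $N=|k|+m+1$. By Lemma~\ref{lem:bounds} we have $\fN_{m,k}^{>1}\subseteq[\x_{-N},\x_N)$, so the group $\fN_{m,k}$ lies between $\x_N^{-1}$ and $\x_N$. Exponentiating $\x_N>2\x_{N-1}$ gives $\x_{N+1}>\x_N^2$, whence $\y_{N+1}>\x_N$ and $\y_{-N}<\x_N^{-1}$. Thus
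\begin{equation}\label{eq:finite}
\fN_{m,k}\subseteq[\y_{-N},\y_{N+1}),\qquad\quad
\fN_{m,k}^{>1}\subseteq[\x_{-N},\x_N).
\end{equation}
Every $f\in\T$ has support in some $\fN_{m,k}$. So $f$ is the sum of its restrictions to finitely many of the intervals $[\y_n,\y_{n+1})$, and these restrictions are in $\T$. The same holds for $f\in\T^\uparrow$ and the intervals $[\x_n,\x_{n+1})$, all of which lie in $\M^{>1}$. In each family the intervals are disjoint and increase with $n$, so the sums are direct and lexicographic.
\end{proof}

\section{The omega-map}

\begin{thm}[Berarducci--Freni]\label{thm:main}
There is an isomorphism of ordered groups $\Omega:(\T,+,<)\to(\M,\cdot,<)$. Explicitly, if $f_{[n]}$ denotes the restriction of $f$ to $[\y_n,\y_{n+1})$, one can take
\[
\Omega(f)=\exp\Big(\sum_{n\in\Z}\x_n\,\sigma^{n-|n|}\big(f_{[n]}/\y_n\big)\Big),
\]
where only finitely many summands are non-zero.
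\end{thm}

\begin{proof}
Multiplication by a monomial $\fc$ maps $\T[\fa,\fb)$ onto $\T[\fc\fa,\fc\fb)$. By Fact~\ref{fact:T}(3), for $j\in\Z$ the map $\sigma^j$ sends $\T[\fa,\fb)$ onto $\T[\sigma^j\fa,\sigma^j\fb)$. Both are isomorphisms of ordered $\R$-vector spaces. Hence, by \eqref{eq:ratio}, for each $n\in\Z$ we have isomorphisms
\begin{align*}
\T[\y_n,\y_{n+1})
&\xrightarrow{\ \cdot\,\y_n^{-1}\ }\T[1,\x_{|n|+1}/\x_{|n|})\\
&\xrightarrow{\ \sigma^{n-|n|}\ }\T[1,\x_{n+1}/\x_n)
\xrightarrow{\ \cdot\,\x_n\ }\T[\x_n,\x_{n+1}).
\end{align*}
Call the composite $H_n$. By Lemma~\ref{lem:sums}, $H=\bigoplus_nH_n$ is an isomorphism of ordered $\R$-vector spaces $\T\to\T^\uparrow$. By Fact~\ref{fact:T}(1), $\Omega=\exp\circ H$ is an isomorphism of ordered groups $\T\to\M$.
\end{proof}

\begin{example}
For $n\geq0$ we have $H_n(f)=\x f$. On $\T[e^{\x-e^\x},1)$ we have $H_{-1}(f)=\x\,\sigma^{-2}(f)$. For instance,
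\[
\Omega(\x+1+\x^{-1}+e^{-\x})=\exp\Big(\x^2+\x+\frac{\x}{\log\log\x}+\frac{\x}{\log\x}\Big).
\]
\end{example}

The map just constructed also has the additional properties obtained in \cite[Lemma~8.6 and proof of Thm.~8.7]{BF}. As in that paper, call a set of monomials \emph{bounded} if it is contained in some $\fN_{m,k}$.

\begin{cor}
The map $H$ restricts to an order isomorphism $\eta:\M\to\M^{>1}$, and $H(\sum f_\m\m)=\sum f_\m\,\eta(\m)$. Both $\eta$ and $\eta^{-1}$ send bounded sets to bounded sets.
\end{cor}

\begin{proof}
Each $H_n$ acts term by term and maps $[\y_n,\y_{n+1})$ increasingly onto $[\x_n,\x_{n+1})$. By \eqref{eq:finite}, these two families of intervals cover $\M$ and $\M^{>1}$ respectively, and a bounded set meets only finitely many members of each. It remains to note that, by Fact~\ref{fact:T}, boundedness is preserved by finite unions, by $\sigma^{\pm1}$ and by multiplication by a monomial.
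\end{proof}

\section{Generalizing to subfields}

A subfield $K\subseteq\T$ is \emph{truncation closed} if it contains the restriction of each of its elements to each upward closed subset of $\M$. If moreover $\R\subseteq K$, then $K$ contains the leading monomials of its non-zero elements. So $K\cap\M=\lm(K^\times)$ is a copy of the value group of $K$.

\begin{prop}\label{prop:sub}
Let $K\supseteq\R(\x)$ be a truncation closed subfield of $\T$ such that $\exp(K)=K^{>0}$ and $\sigma(K)=K$. Then $\Omega$ restricts to an omega-map $K\to K\cap\M$.
\end{prop}

\begin{proof}
The field $K$ contains all $\x_n$, hence all $\y_n$, so $H_n$ and $H_n^{-1}$ send elements of $K$ to elements of $K$. The components of an element of $K$ in either sum of Lemma~\ref{lem:sums} are differences of two truncations, so they lie in $K$. Therefore $H(K)=K\cap\T^\uparrow$. Finally, $\exp(K\cap\T^\uparrow)=K^{>0}\cap\M=K\cap\M$.
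\end{proof}

\begin{example}
The grid-based transseries form a subfield of $\T$ which contains $\R(\x)$ and is closed under $\exp$, $\log$ and the upward and downward shifts \cite[Chapter~4]{vdH}. It is truncation closed because subsets of grid-based sets are grid-based. By Proposition~\ref{prop:sub}, this field too is isomorphic, as an ordered additive group, to its value group.
\end{example}

\end{document}
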